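# Sandwiching Random Geometric Graphs and Erdős–Rényi: A Short Proof Without Martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bangachev and Bresler gave a polynomial-time algorithm that turns $H\sim\mathsf G(n,p)$ into independent uniform vectors on $\mathbb S^{d-1}$ whose geometric graph agrees with $H$, except at pairs with inner product within $\tilde O(\sqrt{np}/d)$ of the connection threshold. We give a short, elementary proof of this theorem. We keep their sequential scheme and replace its martingale analysis by two observations:

1) *Independence:* The distance and direction that vertex $j$ travels after the pair $ij$ is processed are independent of the vector of vertex $i$.

2) *Squared distance:* The square of that distance is a telescoping sum that can be bounded term by term, with no cancellation.

The proof narrows the exceptional window by a factor of order $\sqrt{\log n}$ and needs no relation among $n$, $d$ and $p$. It also gives the sandwich of a random geometric graph between two Erdős–Rényi graphs from a single run of the algorithm.

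## 1 Introduction

In a random geometric graph, each vertex has a hidden position and nearby vertices are joined. The positions make the edges dependent, so many questions that are settled for the Erdős–Rényi graph $\mathsf G(n,p)$ become difficult. We study the standard high-dimensional model.

**Definition 1** (Spherical Random Geometric Graph). Let $V_1,\dots,V_n$ be independent and uniform on $\mathbb S^{d-1}$, and let $\tau^p_d\in[-1,1]$ satisfy $\mathbb P[\langle V_1,V_2\rangle\ge\tau^p_d]=p$. Then $\mathsf{RGG}(n,\mathbb S^{d-1},p)$ is the law of the graph on $[n]$ with edge set $\{ij:\langle V_i,V_j\rangle\ge\tau^p_d\}$.

Signed triangles tell this model apart from $\mathsf G(n,p)$ up to dimension about $(np)^3$ [BDER16, LMSY22], a threshold now known to be tight in wide ranges of $p$ [HMS26, DMSWX26]. Bangachev and Bresler [BB25] showed that, far below this threshold, the two graphs can still be coupled to share almost all their edges. It is enough that $d$ exceed $np$ by a polylogarithmic factor. They applied this to sharp thresholds, robust testing and enumeration. This paper asks:

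> *Is there an elementary reason why dimension about $np$ is enough?*

### 1.1 Our Angle

The coupling of [BB25] places the vertices one at a time. Each new vector receives about $np$ corrections, and each correction disturbs an inner product that was already set by about $1/d$. Adding these disturbances gives $np/d$, while the theorem needs $\sqrt{np}/d$. Obtaining this square root is the main work in [BB25].

We instead add up the effect of the corrections on the *squared distance* travelled by the vector. The same crude count gives $np/d$, so the distance is about $\sqrt{np/d}$. Projecting on an independent uniform direction then gives $\sqrt{np}/d$.

### 1.2 Main Coupling Theorem

**Theorem 1.1** (Main Coupling Result). *Let $n,d\ge2$ and $0<p\le1$, and put*
$$\Delta=\frac{34\sqrt{np+\log n}\,\log n}{d}.$$
*There is a randomized polynomial-time algorithm that takes $H\sim\mathsf G(n,p)$ and returns $V_1,\dots,V_n\in\mathbb S^{d-1}$ such that:*

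1. *$V_1,\dots,V_n$ are independent and uniform on $\mathbb S^{d-1}$.*
2. *With probability at least $1-3/n$, every pair $i<j$ with $|\langle V_i,V_j\rangle-\tau^p_d|\ge\Delta$ satisfies $\mathbf 1[\langle V_i,V_j\rangle\ge\tau^p_d]=H_{ij}$.*

Theorem 1.1 of [BB25] is this statement with the wider window $c\max(\sqrt{np},\sqrt{\log n})(\log n)^{3/2}/d$, under the hypotheses $d=\Omega(\max(np,\log n))$ and $\Omega(1/n)\le p\le1/2$. It therefore follows from the theorem above. We also recover their sandwich, with $\log n\sqrt{\log(1/p)}$ in place of their factor $\log^2 n$.

**Corollary 1.2** (Approximate Stochastic Dominance). *Let $n,d\ge2$ and $0<p\le1/2$, and suppose that*
$$\delta:=800\log n\,\sqrt{\frac{(np+\log n)\log(1/p)}{d}}<1.$$
*Then $G\sim\mathsf{RGG}(n,\mathbb S^{d-1},p)$ and $H_\pm\sim\mathsf G(n,p(1\pm\delta))$ can be jointly sampled in polynomial time so that $H_-\subseteq G\subseteq H_+$ with probability at least $1-3/n$.*

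### 1.3 Challenges and Comparison to Prior Work

Liu, Mohanty, Schramm and Yang [LMSY22, Proposition 1.3] proved a sandwich for $d\gg n^2p^2$, up to logarithms, using concentration for intersections of spherical caps. The range $d\gg np$ and the efficient algorithm are due to [BB25], whose proof is the only earlier one we know.

We take three things from [BB25]:

- the idea of correcting a uniform vector along each earlier vector in turn;
- the invariant that the vectors stay independent and uniform;
- the reduction to bounding how far an inner product drifts after it is set.

Their correction is a measure-preserving flip of one coordinate. Ours is a conditional exchange with an independent sample, a standard way to preserve a law. It makes the corollary direct, but it is not the main simplification.

The new part is the drift bound. In [BB25], the drift is expanded into increments that fail to be martingale differences in two ways. Two error sums are therefore split off and controlled through estimates on three functions associated with the flip. The remaining sum is truncated, shown to be a martingale by a reflection argument, and bounded by Freedman's inequality. Our proof needs none of these steps. Its only probability estimates are the standard tail bounds for a spherical coordinate and for a binomial variable, both proved below. No result of [BB25] is used.

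### 1.4 Organization

Section 2 fixes notation. Section 3 gives the algorithm and reduces Theorem 1.1 to two lemmas. Section 4 proves these lemmas and Corollary 1.2. Section 5 contains closing remarks.

## 2 Preliminaries

**Graphs.** We write $H_{ij}$ for the indicator that $ij$ is an edge of $H$. Logarithms are natural and norms are Euclidean.

**Spherical Coordinates.** Given $a,x\in\mathbb S^{d-1}$, write
$$x=sa+\sqrt{1-s^2}\,w,\qquad s=\langle a,x\rangle,\quad w\perp a,\quad\|w\|=1.\tag{1}$$
If $x=\pm a$, choose $w$ by any fixed rule. For fixed $a$ and uniform $x$, rotational invariance shows that $w$ is uniform on the unit sphere of $a^\perp$ and independent of $s$.

We call the law of $s$ $\mathcal D_d$. Its density $f$ is proportional to $(1-s^2)^{(d-3)/2}$ on $(-1,1)$. Put $Q(t)=\mathbb P[s\ge t]$, so that $\tau^q_d=Q^{-1}(q)$.

The following estimates are standard, and we prove them in Appendix A. Theorem 1.1 uses only Part A.

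**Lemma 2.1.** *Let $d\ge2$.*

A) *For $\varepsilon\ge0$ we have $Q(\varepsilon)\le e^{-d\varepsilon^2/2}$. Hence, if $U$ is uniform on $\mathbb S^{d-1}$ and $Z\in\mathbb R^d$ is independent of $U$, then*
$$\mathbb P\big[|\langle U,Z\rangle|>\varepsilon\|Z\|\big]\le2e^{-d\varepsilon^2/2}.$$

B) *If $0<p\le1/2$, $W\ge1/d$ and $\delta:=16W\sqrt{d\log(1/p)}<1$, then*
$$\tau_d^{p(1+\delta)}\le\tau^p_d-W\qquad\text{and}\qquad\tau_d^{p(1-\delta)}\ge\tau^p_d+W.$$

**Computation.** Exactly uniform output requires real arithmetic. We allow sampling of uniform and Gaussian variables and evaluation of the one-dimensional quantile function $Q^{-1}$. The same model is implicit in [BB25], whose flip is a quantile transformation of $\mathcal D_d$.

## 3 Overview of Main Ideas

Write $\tau=\tau^p_d$.

**Motivating the Construction.** We first turn each bit $H_{ij}$ into a *target* $T_{ij}\sim\mathcal D_d$ that lies on the side of $\tau$ prescribed by $H_{ij}$. We would like to give vertex $j$ the coordinate $T_{ij}$ in direction $V_i$. Usually the current coordinate and the target are both below $\tau$, and then no change is needed. So, for $x$ written as in (1) and $t\in[-1,1]$, define
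$$R(x;a,t)=\begin{cases}x&\text{if }\max(s,t)<\tau,\\[2pt] ta+\sqrt{1-t^2}\,w&\text{if }\max(s,t)\ge\tau.\end{cases}$$
We call the second case a *swap*.

**Algorithm 1.** On input $H$:

1. Independently for each $i<j$, draw $T_{ij}$ from $\mathcal D_d$ conditioned on $[\tau,1]$ if $H_{ij}=1$, and on $[-1,\tau)$ if $H_{ij}=0$.
2. For $j=1,\dots,n$, draw a fresh uniform vector $V_j^{(0)}$, compute
$$V_j^{(i)}=R\big(V_j^{(i-1)};V_i,T_{ij}\big)\qquad\text{for }i=1,\dots,j-1,$$
and output $V_j=V_j^{(j-1)}$.

Each target is $Q^{-1}$ of a uniform point of $(0,p)$ or $(p,1)$, so the algorithm takes $O(n^2d)$ operations.

**Analysis.** Since $H\sim\mathsf G(n,p)$, the targets are independent with law $\mathcal D_d$, and $H_{ij}=\mathbf 1[T_{ij}\ge\tau]$. By the definition of $R$, the numbers $\langle V_i,V_j^{(i)}\rangle$ and $T_{ij}$ are either equal or both less than $\tau$. Therefore, for every $\theta\ge\tau$,
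$$\langle V_i,V_j^{(i)}\rangle\ge\theta\iff T_{ij}\ge\theta.\tag{2}$$

We need two lemmas. The first gives the law of the vectors, and the second bounds the drift.

**Lemma 3.1.** *For all $0\le i<j\le n$, the vectors $V_1,\dots,V_{j-1},V_j^{(i)}$ are independent and uniform on $\mathbb S^{d-1}$.*

**Lemma 3.2.** *With probability at least $1-3/n$, for all $1\le i<j\le n$,*
$$\big|\langle V_i,V_j\rangle-\langle V_i,V_j^{(i)}\rangle\big|<\Delta.$$

*Proof of Theorem 1.1.* Property 1 is Lemma 3.1 with $j=n$ and $i=n-1$. For Property 2, suppose that the event of Lemma 3.2 holds and that $|\langle V_i,V_j\rangle-\tau|\ge\Delta$. Then $\langle V_i,V_j\rangle$ and $\langle V_i,V_j^{(i)}\rangle$ lie on the same side of $\tau$. By (2) with $\theta=\tau$, this is the side prescribed by $H_{ij}$. ∎

## 4 Coupling Random Geometric Graphs and Erdős–Rényi

Every vector computed in Algorithm 1 is a function of the initial vectors and the targets used up to that moment. Thus *the unused targets are independent of all vectors computed so far*. We use this throughout.

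### 4.1 The Swap Map

**Observation 4.1.** *Fix $a\in\mathbb S^{d-1}$. If $x$ is uniform and $t\sim\mathcal D_d$ is independent of $x$, then $R(x;a,t)$ is uniform.*

*Proof.* The variables $s,t,w$ are independent, and $s,t$ have the same law. The event $\{\max(s,t)\ge\tau\}$ is symmetric in $s$ and $t$, so exchanging them on this event preserves the law of $(s,t,w)$. This exchange turns the right side of (1) into $R(x;a,t)$. ∎

### 4.2 Proof of Lemma 3.1

We use induction in the order in which the vectors are computed. If $i=0$, then $V_1,\dots,V_{j-1}$ are independent and uniform by induction, and $V_j^{(0)}$ is a fresh uniform vector.

If $i\ge1$, condition on $V_1,\dots,V_{j-1}$. By induction $V_j^{(i-1)}$ is still uniform, and the unused target $T_{ij}\sim\mathcal D_d$ is independent of it. By Observation 4.1, $V_j^{(i)}$ is uniform whatever the values of $V_1,\dots,V_{j-1}$. ∎

### 4.3 Proof of Lemma 3.2

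Put
$$\varepsilon=\sqrt{\frac{8\log n}{d}},\qquad m=3(np+\log n).$$

**Step 1: Independent vectors are nearly orthogonal.** For $1\le i<j$, the displacement $V_j-V_j^{(i)}$ is a function of
$$V_j^{(i)},\qquad V_{i+1},\dots,V_{j-1},\qquad T_{i+1,j},\dots,T_{j-1,j}.$$
These targets are still unused when $V_j^{(i)}$ is computed. So, by Lemma 3.1, the whole list is independent of the uniform vector $V_i$. Lemma 3.1 also says that $V_j^{(i)}$ is independent of $V_u$ for every $u<j$. By Lemma 2.1 A, each of the inequalities
$$|\langle V_i,V_j-V_j^{(i)}\rangle|\le\varepsilon\,\|V_j-V_j^{(i)}\|\qquad(1\le i<j\le n),\tag{3}$$
$$|\langle V_u,V_j^{(i)}\rangle|\le\varepsilon\qquad(1\le u<j\le n,\ \ 0\le i<j)\tag{4}$$
fails with probability at most $2n^{-4}$. There are $\sum_{j\le n}(j^2-1)\le n^3$ of them, so they all hold with probability at least $1-2/n$.

**Step 2: There are few swaps.** Let $N_j$ be the number of swaps made in computing $V_j$. The pairs $(V_i,T_{ij})$ with $i<j$ are independent of one another and of $V_j^{(0)}$. Condition on $V_j^{(0)}$ and the first $i-1$ pairs, which determine the first $i-1$ updates. Then $\langle V_i,V_j^{(i-1)}\rangle$ and $T_{ij}$ are independent with law $\mathcal D_d$, so update $i$ is a swap with probability $2p-p^2$.

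Hence $N_j\sim\mathsf{Bin}(j-1,2p-p^2)$. Since $2^3>e^2$,
$$\mathbb P[N_j>m]\le2^{-m}\,\mathbb E\,2^{N_j}\le2^{-m}e^{2np}\le n^{-2}.$$
So $N_j\le m$ for all $j$ with probability at least $1-1/n$.

**Step 3: The displacement is short.** Assume that the events of Steps 1 and 2 hold. The rest of the proof is deterministic. Fix $1\le i<j\le n$ and put $y=V_j^{(i)}$. As $y$ and $V_j$ are unit vectors,
$$\|V_j-y\|^2=2\langle y,y-V_j\rangle=2\sum_{u=i+1}^{j-1}\big\langle y,\,V_j^{(u-1)}-V_j^{(u)}\big\rangle.$$
Only swaps contribute, so at most $m$ terms are nonzero. If update $u$ is a swap, its term equals
$$(s-t)\langle y,V_u\rangle+\Big(\sqrt{1-s^2}-\sqrt{1-t^2}\Big)\langle y,w\rangle,$$
where $s=\langle V_u,V_j^{(u-1)}\rangle$, $t=\langle V_u,V_j^{(u)}\rangle$ and $\|w\|=1$.

By (4), each of $|s|$, $|t|$ and $|\langle y,V_u\rangle|$ is at most $\varepsilon$. In particular, both square roots lie in $[1-\varepsilon^2,1]$. The term is therefore at most $2\varepsilon^2+\varepsilon^2$, and so $\|V_j-y\|^2\le6m\varepsilon^2$. Now (3) gives
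$$|\langle V_i,V_j-y\rangle|\le\sqrt{6m}\,\varepsilon^2=8\sqrt{18}\;\frac{\sqrt{np+\log n}\,\log n}{d}<\Delta.\qquad∎$$

This completes the proof of Theorem 1.1.

**Remark 1.** Conditionally on $H_{ij}$, the vectors $V_i$ and $V_j^{(i)}$ are dependent, by design. Step 1 does not condition on $H_{ij}$. Lemma 3.2 concerns the vectors alone, and $H$ enters the proof of Theorem 1.1 afterwards through (2), which holds for every outcome.

**Remark 2.** For any $K\ge1$, replace $\log n$ by $K\log n$ in $\varepsilon$, $m$ and $\Delta$. The same proof then gives failure probability at most $2n^{3-4K}+n^{1-2K}\le3n^{-K}$.

### 4.4 Deriving Corollary 1.2

Put $W=50\sqrt{np+\log n}\,\log n/d$, so that $W\ge1/d$ and $\delta=16W\sqrt{d\log(1/p)}$. Run Algorithm 1 with density $2p$ in place of $p$. Since $34\sqrt2<50$, Lemma 3.2 shows that with probability at least $1-3/n$,
$$|\langle V_i,V_j\rangle-\langle V_i,V_j^{(i)}\rangle|<W\qquad\text{for all }i<j.\tag{5}$$

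Let $\theta_\pm=\tau_d^{p(1\pm\delta)}$, and define
$$G=\{ij:\langle V_i,V_j\rangle\ge\tau^p_d\},\qquad H_\pm=\{ij:T_{ij}\ge\theta_\pm\}.$$
These graphs have the required laws. Both $\theta_+$ and $\theta_-$ are at least $\tau^{2p}_d$, so (2) gives
$$H_\pm=\{ij:\langle V_i,V_j^{(i)}\rangle\ge\theta_\pm\}.$$
By Lemma 2.1 B, $\theta_-\ge\tau^p_d+W$ and $\theta_+\le\tau^p_d-W$. Hence (5) implies $H_-\subseteq G\subseteq H_+$. ∎

## 5 Discussion and Open Problems

**Logarithmic Factors.** For $np\ge\log n$, Corollary 1.2 gives $\delta=o(1)$ once $d\gg np\log(1/p)\log^2n$. In the other direction, the robust test of [BB25] rules out such a sandwich when $np\ge\log^2n$ and $\log(1/p)\ll d\ll np\log(1/p)$. We have not tried to close the remaining gap of $\log^2n$.

**Other Geometries.** Bangachev and Bresler ask for similar couplings on the torus and the hypercube. Our argument needs a correction that preserves the law, rarely moves the point, and adds little to its squared distance from an earlier position. It would be interesting to find such corrections in those spaces.

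## A Proof of Lemma 2.1

**Part A)** Let $g\sim\mathcal N(0,I_d)$. Then $g_1=\|g\|X$, where $X\sim\mathcal D_d$ is independent of $\|g\|$. Jensen's inequality gives $\mathbb E\|g\|^{2k}\ge d^k$, so $\mathbb EX^{2k}\le\mathbb E(g_1/\sqrt d)^{2k}$. The odd moments vanish, and hence $\mathbb Ee^{\lambda X}\le e^{\lambda^2/(2d)}$.

Markov's inequality with $\lambda=d\varepsilon$ gives the bound on $Q$. The second claim follows by conditioning on $Z$. ∎

**Part B)** Put $\tau=\tau^p_d$ and $r=2\sqrt{\log(1/p)/d}$, so that $\delta=8drW$ and $dr^2\ge2$. The hypotheses give $r<1/8$ and $W<r/16$. By Part A and $p\le1/2$, we have $0\le\tau\le r/\sqrt2$. Thus $[\tau-W,\tau+W]\subseteq[-r,r]$.

For $|z|\le2r$,
$$|(\log f)'(z)|=\frac{|d-3|\,|z|}{1-z^2}\le3dr.$$
So, for $|x|\le r$,
$$Q(x)\ge f(x)\int_0^re^{-3drh}\,\mathrm dh=f(x)\,\frac{1-e^{-3dr^2}}{3dr}\ge\frac{f(x)}{4dr}.$$
Since $Q'=-f$, the function $\log Q$ is $4dr$-Lipschitz on $[-r,r]$. Therefore
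$$Q(\tau-W)\le pe^{\delta/2}\le p(1+\delta),\qquad Q(\tau+W)\ge pe^{-\delta/2}\ge p(1-\delta).$$
Applying the decreasing function $Q^{-1}$ gives both claims. ∎
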